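\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathtools,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Undecidability for dynamical zeta functions}
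\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P55, 37C30, 11U05. (03D35, 14G17, 37C25.)}
\keywords{Artin--Mazur zeta function, tame zeta function, periodic points, Hilbert's tenth problem, natural boundary}

\begin{abstract}
\noindent We study the Artin--Mazur zeta function of algebraic maps that are not assumed to preserve a group law. We prove that no algorithm decides whether the zeta function of an endomorphism of projective space over $\Q$ is rational, or whether it is algebraic, even if the dimension and the degree are fixed suitably. It is also undecidable whether a polynomial self-map of $\C^N$ with integer coefficients has a periodic point.

In characteristic $p$, the tame zeta function of Byszewski and Cornelissen is always algebraic on an abelian variety. We show that its algebraicity is undecidable for endomorphisms of projective spaces over $\F_p(t)$, and that it is transcendental for an explicit map of a surface over a finite field.
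\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be a self-map of a variety over an algebraically closed field, and write $f_n$ for the number of \emph{distinct} fixed points of $f^n$. Following \cite{BC}, call $f$ \emph{confined} if all $f_n$ are finite. Its \emph{dynamical zeta function} is then
$$\zeta_f(z)\coloneqq\exp\Big(\sum_{n\geq1}f_n\frac{z^n}{n}\Big).$$
Two questions about this function go back to the beginning of the subject:
\begin{enumerate}
\item[(Q1)] When is $\zeta_f$ rational? (Compare Smale \cite[Problem 4.5]{Smale}.)
\item[(Q2)] When is $\zeta_f$ algebraic? (Compare Artin and Mazur \cite[Question 2]{AM}.)
\end{enumerate}
Both have complete answers for some classes of maps. On $\PP^1(\C)$, every map of degree at least two has a rational zeta function (Hinkkanen \cite{Hinkkanen}). In characteristic $p>0$, Bridy \cite{Bridy} settled the case of dynamically affine maps of $\PP^1$. For a confined endomorphism $\sigma$ of an abelian variety of dimension $g$, Byszewski and Cornelissen \cite{BC} proved that $\zeta_\sigma$ is rational if $\sigma^n-1$ is separable for all $n$, and transcendental otherwise. Their criterion is effective, since it suffices to test $n\leq p^{4g^2}$. They also introduced the \emph{tame zeta function}
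$$\zeta_f^*(z)\coloneqq\exp\Big(\sum_{p\nmid n}f_n\frac{z^n}{n}\Big)$$
and showed that $\zeta^*_\sigma$ is always algebraic. These results have been refined \cite{BHN}, and carried over to algebraic groups and some of their quotients \cite{BCH1,BCH2}. For more general maps, work has concentrated on the growth of $f_n$; see \cite{Li} and its references.

The introduction of \cite{BC} ends by asking what happens without a group structure, and proposes the tame zeta function as the object to study. We show that in this generality (Q1) and (Q2) admit no effective answer. This happens already for endomorphisms of projective space, although these are always confined and a simple formula counts their periodic points with multiplicity.

\begin{introtheorem}[= Theorem \ref{main0}]\label{thmA}
From a polynomial $P\in\Z[X_1,\dots,X_r]$ one can compute an endomorphism $f$ of some $\PP^N$, of degree $d\geq2$ and defined over $\Q$, such that:
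\begin{enumerate}
\item If $P$ has no zero in $\Z^r$, then $\zeta_f$ is rational.
\item If $P$ has a zero in $\Z^r$, then $\zeta_f$ has a natural boundary, and so is transcendental.
\end{enumerate}
There exist $N$ and $d$ for which no algorithm decides whether a given endomorphism of $\PP^N$ of degree $d$ over $\Q$ has a rational zeta function, or whether it has an algebraic one.
\end{introtheorem}

In characteristic $p$, the same holds for the tame zeta function.

\begin{introtheorem}[= Theorem \ref{mainp}]\label{thmB}
Fix a prime $p$. From a polynomial $P\in\F_p[t][X_1,\dots,X_r]$ one can compute an endomorphism $f$ of some $\PP^N$, of degree $d\geq2$ and defined over $\F_p(t)$, such that:
\begin{enumerate}
\item If $P$ has no zero in $\F_p(t)^r$, then $(\zeta_f^*)^p$ is rational.
\item If $P$ has a zero in $\F_p(t)^r$, then $\zeta_f^*$ is transcendental.
\end{enumerate}
Algebraicity of the tame zeta function of such endomorphisms is undecidable.
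\end{introtheorem}

The proofs have three steps. We first express a Diophantine equation as a condition on averages of functions along the cycles of a power map $\varphi$. We then build a skew product over $\varphi$ in which a cycle acquires extra multiplicity exactly when it satisfies the condition. Finally, we add terms of higher order so that the map extends to $\PP^N$ and \emph{all other} periodic points are simple. The last step imposes infinitely many conditions, and over $\Q$ it cannot be done by choosing generic coefficients. We use non-archimedean dynamics and the product formula instead.

\begin{introexample}
Consider $f(x,u)=(x^2,u+xu^2)$ on $\C^2$. If $x$ has period $n$ under squaring, then $f^n$ acts on the line over $x$ by
$$u\mapsto u+(x+x^2+x^4+\dots+x^{2^{n-1}})u^2+\cdots.$$
The fixed point $(x,0)$ has multiplicity two unless the sum vanishes. The sum is $-1$ if $x$ has order $3$, and $0$ if $x$ has order $9$. So multiplicities detect equations in averages along cycles. These averages can also represent integers. If $x$ has order $27$, its cycle consists of all primitive $27$-th roots of unity, and the average of $|1-x^a|^2/|1-x|^2$ along it equals $a$ for $1\leq a\leq9$. \hfill$\lozenge$
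\end{introexample}

For maps of affine space, a simpler version of the construction shows that one cannot even tell whether there is anything to count.

\begin{introtheorem}[= Theorem \ref{periodic}]
There exists $N$ for which no algorithm decides whether a given polynomial map $\C^N\to\C^N$ with integer coefficients, of degree at most $9$, has a periodic point. Confinedness of such maps is also undecidable.
\end{introtheorem}

Undecidability is familiar for piecewise defined maps (Moore \cite{Moore}; see the survey \cite{Poonen2}). In algebraic settings, Hilbert's tenth problem has been reduced to moving a point into a subvariety by an automorphism \cite{Poonen1}, to problems on difference equations in sequences \cite{PSW}, and to reachability problems for linear maps \cite{KKOW}; see also Bell \cite{Bell}. In our problems the input is a single morphism, with no case distinctions, initial point or target set. By contrast, one can decide whether a \emph{given} algebraic point is periodic \cite{Whang}.

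The proof of Theorem \ref{thmB} uses the transcendental element $t$. The tame zeta function can nevertheless be transcendental over a finite field.

\begin{introtheorem}[= Theorem \ref{finite}]
Let $q\geq4$ be a power of $p$, and let $f(x,y)=(x^q,y+xy^q)$ on $\mathbf G_m\times\A^1$ over $\overline\F_p$. Then $\zeta^*_f$ is transcendental. The function $(1-q^2z)^{1/(q+1)}\zeta_f(z)$ is holomorphic for $|z|<q^{-3/2}$ and has the circle $|z|=q^{-3/2}$ as natural boundary.
\end{introtheorem}

Several problems remain open. The dimension in Theorem \ref{thmA} is very large, and we do not know the least possible value. In characteristic $p$ we prove no undecidability statement about the full zeta function, or about maps over $\overline\F_p$. In particular, we do not settle Bridy's conjecture \cite[Conjecture 1.6]{Bridy} that $\zeta_f$ is transcendental for every separable $f\in\overline\F_p(x)$ of degree at least two.

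\section{Generalities}

\subsection*{Holonomic sequences}
A sequence is \emph{holonomic} if it satisfies a nontrivial linear recurrence with polynomial coefficients. The coefficients of an algebraic power series form a holonomic sequence \cite{Stanley}.

\begin{lemma}\label{gaps}
Suppose that $(a_n)$ satisfies a linear recurrence of order $s\geq1$ with polynomial coefficients. In any residue class modulo any integer $Q\geq1$, the set of $n$ with $a_n\neq0$ is finite or has lower relative density at least $1/s$.
\end{lemma}

\begin{proof}
For large $n$, each of $a_n,a_{n+Q},\dots,a_{n+sQ}$ is a $\C(n)$-linear combination of $a_n,\dots,a_{n+s-1}$. A linear dependence between these $s+1$ combinations gives a recurrence of order at most $s$ along the class. If the density is less than $1/s$, the class contains arbitrarily late runs of $s$ consecutive zeros. The recurrence then makes all later terms vanish.
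\end{proof}

\subsection*{Multiplicities}
The \emph{multiplicity} of an isolated fixed point of $f$ on a smooth variety is the length of the scheme of fixed points there. The point is \emph{simple}, that is, of multiplicity one, if and only if $1$ is not an eigenvalue of the differential. An endomorphism of $\PP^N$ has \emph{degree} $d$ if it is given by forms of degree $d$ without common zero.

\begin{lemma}\label{mult}
Let $K$ be an algebraically closed field.
\begin{enumerate}
\item An endomorphism of $\PP^N_K$ of degree $d\geq2$ is confined, and its $n$-th iterate has $\sum_{i=0}^Nd^{in}$ fixed points counted with multiplicity.
\item If $F_1,\dots,F_m\in K[\![u_1,\dots,u_m]\!]$ vanish at the origin, then $\dim_K K[\![u]\!]/(F_1,\dots,F_m)\geq\prod\ord F_i$. Equality holds if the leading forms have no common nontrivial zero.
\item Let $K$ have characteristic zero. If no eigenvalue of the differential of $f$ at an isolated fixed point is a root of unity other than $1$, then the point has the same multiplicity for all iterates of $f$.
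\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are standard intersection theory; for (2) see \cite[Corollary 12.4]{Fulton}. For (3) we use the argument of Shub and Sullivan \cite{SS}. In local coordinates $f^{i+1}(y)-f^i(y)=J_i(y)(f(y)-y)$ for a matrix $J_i$ with $J_i(0)=Df(0)^i$. The matrix $\sum_{i<j}Df(0)^i$ is invertible, so the components of $f^j(y)-y$ and of $f(y)-y$ generate the same ideal.
\end{proof}

We treat both characteristics together in the next two sections.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Standing notation.} The triple $(\OO,k,\pi)$ is $(\Z,\Q,2)$ or $(\F_p[t],\F_p(t),t)$, and $K$ is an algebraic closure of $k$. The integer $d\geq2$ is a power of $2$ in the first case and of $p$ in the second. The map $\varphi\colon\A^b\to\A^b$ raises every coordinate to the power $d$. A positive integer is \emph{tame} if it is nonzero in $k$.
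\end{minipage}}
\end{center}

The iterate $\varphi^n$ has $d^{bn}$ fixed points. At each of them the eigenvalues of its differential are $0$ or $d^n$, so they are simple. Their coordinates are zero or roots of unity of order prime to $d$. Let $L\subset K$ be the field generated over $k$ by all such roots of unity. Since $\pi$ is unramified in $L$, there is a valuation $\ord\colon L^\times\to\Z$ with $\ord\pi=1$.

\section{Equations on periodic orbits}

\subsection*{Observables}
Write $\OO[x]$ for the ring of polynomials on $\A^b$. Call $h\in\OO[x]$ \emph{non-resonant} if $\prod_{i<n}h(\varphi^ix)\neq1$ for all $n\geq1$ and all $x\in\Fix(\varphi^n)$. Replacing $n$ by its multiples, we see that these products are never roots of unity. For such $h$ and any $a\in\OO[x]$, the equation
\begin{equation}\label{W}
W=a+h\cdot(W\circ\varphi)
\end{equation}
has exactly one solution on each cycle of $\varphi$. It takes values in $L$, and for $x\in\Fix(\varphi^n)$ it is
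\begin{equation}\label{Wformula}
W_{a,h}(x)=\frac{\sum_{i<n}a(\varphi^ix)\prod_{j<i}h(\varphi^jx)}{1-\prod_{j<n}h(\varphi^jx)}.
\end{equation}

\begin{definition}
An \emph{observable} is a function $g=c\cdot(W_{a,h}\circ\varphi)$ on the periodic points of $\varphi$, where $a,c,h\in\OO[x]$ and $h$ is non-resonant. Its \emph{degree} is the largest degree of $a,c,h$. If $\varphi^nx=x$ with $n$ tame, its \emph{average} is
$$\av g(x)\coloneqq\frac1n\sum_{i<n}g(\varphi^ix)\in L,$$
which does not depend on the choice of $n$.

A \emph{system} consists of observables $g_1,\dots,g_s$ and polynomials $E_1,\dots,E_l\in\OO[X_1,\dots,X_s]$. A \emph{solution} is a point $x$ of tame period at which all $E_i(\av{g_1},\dots,\av{g_s})$ vanish. The \emph{size} of the system is the largest of $s$, $l$ and the $\deg E_i$.
\end{definition}

Every polynomial is an observable, as one sees by taking $(a,h)=(1,0)$. Note that the size does not involve $b$, $d$ or the degrees of the observables.

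\subsection*{Reduction to a determinant}
The next lemma rests on the familiar fact that every polynomial is the determinant of a matrix with affine linear entries (compare Valiant \cite{Valiant}).

\begin{lemma}\label{det}
From a system one can compute matrices $A_0,\dots,A_s\in\mathrm M_m(\OO)$, with $m$ depending only on the size, with the following property. Put $g_0=1$ and $B=\sum_{i=0}^sg_iA_i$. A point $x$ of tame period is a solution if and only if $\av B(x)$ is singular. In that case the kernel contains a vector with first coordinate $1$.
\end{lemma}

\begin{proof}
Put $E=\sum_{i=1}^l\pi^iE_i^l$. At a point of $L^s$, the nonzero terms of this sum have valuations that are distinct modulo $l$. So $E$ vanishes there if and only if all $E_i$ do.

Write $E=\sum e_\alpha X^\alpha$, the sum running over all monomials of degree at most the square of the size. Let $m$ be their number. Introduce unknowns $y_\alpha$, with $y_0$ first. For each $\alpha\neq0$ choose a factorisation $X^\alpha=X_iX^\beta$ and impose $y_\alpha-X_iy_\beta=0$. Impose also $\sum e_\alpha y_\alpha=0$. These $m$ linear equations have a matrix of the form $A_0+\sum X_iA_i$. They are equivalent to $y_\alpha=X^\alpha y_0$ and $E(X)y_0=0$. Now substitute $X_i=\av{g_i}(x)$.
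\end{proof}

For $0\leq i\leq s$ write $g_i=c_i\cdot(W_i\circ\varphi)$ with $W_i=W_{a_i,h_i}$, where $(a_0,h_0,c_0)=(1,0,1)$. Although the $W_i$ are not polynomials, the matrix $B$ can be produced by a polynomial map. Take vectors $u,v_0,\dots,v_s,y$ of length $m$, and set
\begin{equation}\label{linear}
x'=\varphi(x),\qquad u'=u+\sum_ia_i(x)v_i,\qquad v_i'=h_i(x)v_i+c_i(x)A_iy.
\end{equation}
Over a periodic point $x$, put $\tilde u=u+\sum W_i(x)v_i$. Equation \eqref{W} gives
\begin{equation}\label{tilde}
\tilde u'=u+\sum_i\big(a_i(x)+h_i(x)W_i(x')\big)v_i+\sum_ic_i(x)W_i(x')A_iy=\tilde u+B(x)y.
\end{equation}

\begin{proposition}\label{affine}
Let $k=\Q$. Consider the polynomial self-map of affine space given by \eqref{linear} and $y'=y$, where the first coordinate of $y$ is set equal to $1$. If the system has no solution, this map has no complex periodic point. If the system has a solution, the map is not confined.
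\end{proposition}

\begin{proof}
Fix $x\in\Fix(\varphi^n)$ and $y$. By non-resonance, there is exactly one choice of the $v_i$ that returns to itself after $n$ steps. By \eqref{tilde}, these $n$ steps add $n\av B(x)y$ to $\tilde u$. So there is a fixed point of the $n$-th iterate with the given $x$ and $y$ if and only if $\av B(x)y=0$, and then $u$ is arbitrary. Apply Lemma \ref{det}.
\end{proof}

\section{Realisation on projective space}

We now attach to a system an endomorphism of projective space whose fixed point count detects the solutions. Keep the notation above, and put $\nu=m(s+2)$ and $N=b+\nu$.

\begin{theorem}\label{real}
Suppose that $d\geq9\nu+5$ and that the observables of the system have degree at most $d-3$. One can compute an endomorphism $f$ of $\PP^N$ of degree $d$ over $k$ such that, for all tame $n$,
\begin{equation}\label{count}
f_n=\sum_{i=0}^Nd^{in}-(2^m-1)d^{bn}-\delta_n,\qquad\delta_n=\sum_x\gamma_n(x).
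\end{equation}
Here $x$ runs over the solutions in $\Fix(\varphi^n)$, and the $\gamma_n(x)$ are positive integers. If $k=\Q$, then $\gamma_n(x)$ depends only on the cycle of $x$, and not on $n$.
\end{theorem}

\subsection*{The construction}
Let $\varepsilon$ be a power of $\pi$, to be fixed below, and write $u^{\circ2}=(u_1^2,\dots,u_m^2)$. We start from the following variant of \eqref{linear}:
\begin{equation}\label{jet}
u'=u+\varepsilon\sum_ia_i(x)v_i,\qquad v_i'=h_i(x)v_i+\varepsilon c_i(x)A_iu^{\circ2}.
\end{equation}
List the coordinates of $u,v_0,\dots,v_s$ as $w_1,\dots,w_\nu$, with indices taken modulo $\nu$. Then \eqref{jet} reads $w_j'=\lambda_j(x)w_j+\varepsilon Q_j(x,w)$. Here $\lambda_j\in\OO[x]$ and $Q_j\in\OO[x,w]$ do not depend on $\varepsilon$, and every term of $Q_j$ has degree $1$ or $2$ in $w$.

Put $\kappa=3$, except that $\kappa=4$ in characteristic $3$. Put $D=d-\kappa$, so that $D>9\nu$ and $D\geq2\kappa$. Define $f$ on $\A^N$ by $x'=\varphi(x)$ and
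\begin{equation}\label{f}
w_j'=\lambda_j(x)w_j+\varepsilon\big(Q_j(x,w)+w_{j+1}^\kappa\big)-\varepsilon^{-1}w_j^\kappa+w_j^d.
\end{equation}
All terms except $w_j^d$ have total degree less than $d$. Hence $f$ extends to an endomorphism of $\PP^N$ of degree $d$.

Normalise the absolute values of $k$ in the usual way, so that the product formula holds. Write $|\cdot|_\infty$ for the archimedean one or the degree one, and put
$$\Omega\coloneqq|\varepsilon|_\infty=|\varepsilon|_\pi^{-1}.$$
We choose $\varepsilon$ so that $\Omega\geq3+\|\lambda_j\|+\|Q_j\|$ for all $j$, where $\|\cdot\|$ is the sum of the $|\cdot|_\infty$-values of the coefficients.

\subsection*{Points on the zero section}
The subspace $w=0$ is invariant, and $f$ acts on it as $\varphi$. For $x\in\Fix(\varphi^n)$, let $\mu_n(x)$ be the multiplicity of $(x,0)$ as a fixed point of $f^n$.

\begin{lemma}\label{onsection}
Let $n$ be tame. Then $\mu_n(x)\geq2^m$, with strict inequality if and only if $x$ is a solution.
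\end{lemma}

\begin{proof}
Since $x$ is a simple fixed point of $\varphi^n$, the multiplicity can be computed on the fibre over $x$. Give $u$ weight $1$ and the $v_i$ weight $2$. We use $\equiv$ for congruence modulo terms of weight at least $3$. The maps between successive fibres respect the weight filtration. They are congruent to \eqref{jet} and satisfy $(u')^{\circ2}\equiv u^{\circ2}$.

Put $\tilde u=u+\varepsilon\sum W_i(x)v_i$. As in \eqref{tilde}, we have $\tilde u'\equiv\tilde u+\varepsilon^2B(x)u^{\circ2}$. After $n$ steps we are back in the fibre over $x$, and the ideal of fixed points is generated by the components of
$$\tilde u^{(n)}-\tilde u\equiv\varepsilon^2n\av B(x)\,u^{\circ2},\qquad v_i^{(n)}-v_i\equiv\Big(\prod_{j<n}h_i(\varphi^jx)-1\Big)v_i+C_iu^{\circ2},$$
for some constant matrices $C_i$. By non-resonance, the equations of the second kind express the $v_i$ as power series in $u$ of order at least two. After substitution we are left with $m$ power series in $u$, which equal $\varepsilon^2n\av B(x)u^{\circ2}$ up to terms of order at least three.

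Now apply Lemma \ref{mult}(2) to suitable linear combinations of these series. If $\av B(x)$ is invertible, we can make the leading forms $u_1^2,\dots,u_m^2$, so $\mu_n(x)=2^m$. If it is singular, we can make one series have order at least three, so $\mu_n(x)\geq3\cdot2^{m-1}$. Lemma \ref{det} finishes the proof.
\end{proof}

\subsection*{The remaining periodic points}

\begin{proposition}\label{simple}
For every $n\geq1$, every fixed point of $f^n$ outside $\A^b\times\{0\}$ is simple.
\end{proposition}

\begin{proof}
On the hyperplane at infinity, $f$ is the $d$-th power map, and its derivative in the normal direction is zero. At a fixed point of $f^n$ on this hyperplane, all eigenvalues are therefore $0$ or $d^n$.

Now consider a cycle in $\A^N(K)$ on which $w$ is not identically zero. The differential of $f$ is block triangular, and $\varphi^n$ has no eigenvalue $1$. So it suffices to find an absolute value for which $(\partial w'_j/\partial w_i)$ strictly expands the maximum norm at every point of the cycle.

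Let $k'$ be the finite extension of $k$ generated by the coordinates of the cycle. Given a place of $k$ and a $k$-embedding of $k'$ in the algebraic closure of the completion, let $H$ be the maximum of all $|w_j|$ along the cycle. The coordinates of $x$ have absolute value at most one.

\smallskip\noindent\emph{Step 1: upper bounds.} Apply \eqref{f} to a point and an index with $|w_j|=H$. At a finite place other than $\pi$, all coefficients are integral, so $H\leq1$. At $\infty$, if $H\geq1$ then
$$H^d\leq\big(3+\|\lambda_j\|+\|Q_j\|\big)\Omega H^\kappa\leq\Omega^2H^\kappa,$$
so in any case $H\leq\Omega^{2/D}$. At $\pi$ we have
$$H\leq r_+\coloneqq\Omega^{1/D},$$
since otherwise $w_j^d$ strictly dominates the other terms and $|w_j'|=H^d>H$.

\smallskip\noindent\emph{Step 2: small and large coordinates.} Fix an embedding at $\pi$, and put $r_-\coloneqq\Omega^{-1/(\kappa-1)}$. Along the cycle,
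$$\big|\varepsilon(Q_j+w_{j+1}^\kappa)\big|\leq\Omega^{-1+\kappa/D}\leq\Omega^{-1/2}\leq r_-.$$
Since $\Omega r_-^\kappa=r_-$, Equation \eqref{f} shows that $|w_j|\leq r_-$ implies $|w_j'|\leq r_-$. It also shows that $r_-<|w_j|<r_+$ implies $|w_j'|=\Omega|w_j|^\kappa>|w_j|$. Hence each coordinate $w_j$ is of one of two kinds:
\begin{itemize}
\item \emph{small}: $|w_j|\leq r_-$ at all points of the cycle;
\item \emph{large}: $|w_j|>r_-$ at all points of the cycle, and $|w_j|=r_+$ at some point.
\end{itemize}

\smallskip\noindent\emph{Step 3: the product formula.} Let $\theta_j$ be the proportion of embeddings at $\pi$ for which $w_j$ is small. Suppose that $w_j$ is nonzero at some point of the cycle. Apply the product formula to this value, take logarithms to base $\Omega$, and divide by the number of embeddings. Steps 1 and 2 give
$$0\leq\frac2D+\frac{1-\theta_j}{D}-\frac{\theta_j}{\kappa-1}\leq\frac3D-\frac{\theta_j}{3}.$$
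Thus
\begin{equation}\label{theta}
\theta_j\leq9/D<1/\nu\quad\text{unless $w_j$ vanishes on the whole cycle.}
\end{equation}

Suppose that $w_j$ does vanish on the whole cycle. Then \eqref{f} gives $w_{j+1}^\kappa=-Q_j$ along the cycle, so $|w_{j+1}|^\kappa\leq r_+^2<r_+^\kappa$ for every embedding at $\pi$. Hence $w_{j+1}$ is never large, so $\theta_{j+1}=1$, and $w_{j+1}$ vanishes on the cycle by \eqref{theta}. Going round all indices gives $w=0$, contrary to assumption. So $\theta_j<1/\nu$ for every $j$, and there is an embedding at $\pi$ for which all coordinates are large.

\smallskip\noindent\emph{Step 4: expansion.} Use this embedding. Since $|\kappa|=1$, $|d|<1$ and $r_-<|w_j|\leq r_+$, we have
$$\big|{-\kappa}\varepsilon^{-1}w_j^{\kappa-1}+dw_j^{d-1}\big|=\Omega|w_j|^{\kappa-1}>1.$$
All other contributions to $(\partial w_j'/\partial w_i)$ have absolute value at most $\max(1,\Omega^{-1}r_+^{\kappa-1})=1$. So this matrix is a diagonal matrix with diagonal entries of absolute value greater than one, plus an integral matrix. It strictly increases the maximum norm of every nonzero vector.
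\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Lemma \ref{mult}(1) and Proposition \ref{simple} give
$$f_n=\sum_{i=0}^Nd^{in}-\sum_{x\in\Fix(\varphi^n)}(\mu_n(x)-1).$$
By Lemma \ref{onsection}, this is \eqref{count} with $\gamma_n(x)=\mu_n(x)-2^m$. The number $\mu_n$ is constant on cycles, because $f$ induces an automorphism of the fixed point scheme of $f^n$. The eigenvalues of $Df^n$ at $(x,0)$ lie among $0$, $d^n$, $1$ and the products $\prod_{j<n}h_i(\varphi^jx)$. So the last claim follows from Lemma \ref{mult}(3).
\end{proof}

\section{The zeta function in characteristic zero}

In this section $k=\Q$, $K\subset\C$, and $d=2^e$ with $e$ prime to $6$. Since $2$ is a primitive root modulo every power of $3$, so is $d$.

\subsection*{Singling out roots of unity of $3$-power order}
Averages along arbitrary cycles are irrational cyclotomic numbers in general. We first write down equations that force a cycle to be a full Galois orbit.

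A \emph{block} is a set of coordinates $x_0,\dots,x_e,y_0,\dots,y_e,\eta$. Write $\xi=x_e$, and put
\begin{align*}
\Delta&=\sum_{i=0}^e(1-x_iy_i)+\sum_{i=0}^{e-1}(1-x_i^2y_{i+1})+(1-\eta^3y_e),\\
h&=\big(1-(1-x_0)^4\big)\prod_{i=0}^{e-1}(1+x_i)^4.
\end{align*}
The polynomial $h$ is non-resonant. Indeed, a product of its values along a cycle is an algebraic integer divisible by $x_0(1+x_0)(2-x_0)$. For $x_0=0$ or $x_0=1$ this divisor is not a unit. For any other root of unity $x_0$, all conjugates of $2-x_0$ have modulus greater than one, so again it is not a unit. With $V=W_{1,h}\circ\varphi$, define observables
$$S=-\eta(1+\eta+\eta^2)^2(1-\xi)^2V,\qquad T=-\xi(1-\xi)^2V,\qquad U=\xi^2V.$$

\begin{lemma}\label{block}
A periodic point satisfies
\begin{equation}\label{blockeq}
\av\Delta=0,\qquad\av\xi=0,\qquad\av S=3\av T,\qquad6\av U-\av T=9\av T^3
\end{equation}
if and only if
\begin{equation}\label{rel}
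x_i=x_0^{2^i},\qquad x_iy_i=1\quad(0\leq i\leq e),\qquad\eta^3=\xi,
\end{equation}
and $\xi$ has order $M=3^j$ with $j\geq2$. In that case the period is $2M$, we have $T=|1-\xi|^{-2}$ along the cycle, and $\av T=M/9$.
\end{lemma}

\begin{proof}
The monomials in $\Delta$ have modulus at most one at periodic points. So $\av\Delta=0$ if and only if they all equal $1$ along the cycle, which is equivalent to \eqref{rel}. Assume this, and let $M$ be the order of $\xi$. The equation $\av\xi=0$ forces $M>1$, so assume this too.

The product in $h$ now equals $(1-x_0^d)^4/(1-x_0)^4$. Therefore $(1-x_0)^{-4}$ solves \eqref{W} with $a=1$ on the cycle. By uniqueness $V=(1-\xi)^{-4}$, and so
$$S=|1-\eta|^{-2},\qquad T=|1-\xi|^{-2},\qquad U=|1-\xi|^{-4}.$$
We use the classical identities
$$\sum_{\omega^M=1,\ \omega\neq1}|1-\omega|^{-2}=\frac{M^2-1}{12},\qquad\sum_{\omega^M=1,\ \omega\neq1}|1-\omega|^{-4}=\frac{(M^2-1)(M^2+11)}{720}.$$
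Put $J_i(M)=M^i\prod_{\ell\mid M}(1-\ell^{-i})$, the product being over primes, and put $\psi=J_2/J_1$. By M\"obius inversion, the mean of $T$ over all primitive $M$-th roots of unity $\xi$ is $\psi(M)/12$. Likewise, the mean of $6U-T$ is $J_4(M)/(120J_1(M))$.

Suppose that \eqref{blockeq} holds. It then holds at every Galois conjugate of the point, and we take the mean over all conjugates. The third equation gives $\psi(M')=3\psi(M)$, where $M'\in\{M,3M\}$ is the order of $\eta$. If $3\nmid M$, then $\psi(M')/\psi(M)$ is $1$ or $4$. Hence $3\mid M$ and $M'=3M$.

Since $\av T>0$ at every conjugate, the fourth equation and the convexity of $X\mapsto X^3$ give
\begin{equation}\label{jensen}
\frac{J_4(M)}{120J_1(M)}\geq9\Big(\frac{J_2(M)}{12J_1(M)}\Big)^3,\quad\text{that is,}\quad\prod_{\ell\mid M}\frac{\ell^2+1}{(\ell+1)^2}\geq\frac58.
\end{equation}
Every factor of the product is less than one, and the factor at $\ell=3$ is $5/8$. So $M$ is a power of $3$.

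If $M=3^j$ with $j\geq1$, then $\eta$ has order $3M$ and runs through all $2M$ primitive roots of unity of that order along the cycle. Averages along the cycle thus coincide with means over conjugates. The third equation holds because $\psi(3M)=3\psi(M)$, and the fourth because \eqref{jensen} is an equality. Also $\av T=\psi(M)/12=M/9$. Finally, $\av\xi=0$ if and only if $j\geq2$.
\end{proof}

\subsection*{Encoding a Diophantine equation}

\begin{proposition}\label{encode0}
From $P\in\Z[X_1,\dots,X_r]$ and $e$ one can compute a system with the following properties.
\begin{enumerate}
\item Its size depends only on $r$ and $\deg P$, and $b=(2r+1)(2e+3)$. Its observables have degree at most $4e+4$.
\item Every solution has exact period $2\cdot3^j$ for some $j\geq2$.
\item If $P$ has no integer zero, there is no solution. If $P$ has one, there are solutions of exact period $2\cdot3^j$ for all large $j$.
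\end{enumerate}
\end{proposition}

\begin{proof}
Take $2r+1$ blocks, marked by superscripts $(0),\dots,(2r)$. Impose \eqref{blockeq} on each of them, together with $\av{T^{(i)}}=\av{T^{(0)}}$ for all $i$. By Lemma \ref{block}, this says that \eqref{rel} holds in each block and that all $\xi^{(i)}$ have the same order $M=3^j$, with $j\geq2$. This gives (2). These $2r+1$ primitive roots of unity can be chosen independently.

Write $\xi=\xi^{(0)}$. For $1\leq i\leq2r$, consider the observable
$$g_i=(1-\xi^{(i)})(1-y_e^{(i)})\,T^{(0)}.$$
We have $\xi^{(i)}=\xi^{\pm a}$ for some $a$ prime to $3$ with $0<a<M/2$. Along the cycle,
$$g_i=\frac{|1-\xi^a|^2}{|1-\xi|^2}=\sum_{|n|<a}(a-|n|)\xi^n.$$
For $|n|<M/2$, the average of $\xi^n$ is $1$ if $n=0$, it is $-1/2$ if $n=\pm M/3$, and it is $0$ otherwise. Hence $\av{g_i}=\min(a,M/3)$.

So the $\av{g_i}$ are always integers. For large $j$ they can be any prescribed positive integers prime to $3$, and every integer is a difference of two such. Adding the equation
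$$P\big(\av{g_1}-\av{g_2},\dots,\av{g_{2r-1}}-\av{g_{2r}}\big)=0$$
therefore gives (3). Property (1) can be read off from the construction.
\end{proof}

We use the negative solution of Hilbert's tenth problem in the following form \cite{Mat}. There is a polynomial $P_{\mathrm u}\in\Z[X_0,\dots,X_r]$ such that the set of positive integers $c$ for which $P_{\mathrm u}(c,X_1,\dots,X_r)$ has an integer zero is not recursive.

\begin{theorem}\label{main0}
From $P\in\Z[X_1,\dots,X_r]$ one can compute an endomorphism $f$ of $\PP^N$ of degree $d\geq2$ over $\Q$, with $N$ and $d$ depending only on $r$ and $\deg P$, such that:
\begin{enumerate}
\item If $P$ has no integer zero, then $\zeta_f$ is rational.
\item Otherwise $\zeta_f$ is meromorphic in some disc $|z|<\rho$, and has no meromorphic continuation across any point of $|z|=\rho$.
\end{enumerate}
For suitable fixed $N$ and $d$, rationality and algebraicity of $\zeta_f$ are undecidable.
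\end{theorem}

\begin{proof}
The number $\nu$ attached to the system of Proposition \ref{encode0} does not depend on $e$. So we can choose $e$ prime to $6$ with $2^e\geq\max(9\nu+5,4e+7)$, and apply Theorem \ref{real}. Put $n_j=2\cdot3^j$, and let $\gamma_j$ be the sum of $\gamma_{n_j}(x)$ over representatives of the cycles of solutions of exact period $n_j$. Then $\delta_n=\sum_{n_j\mid n}n_j\gamma_j$, so
\begin{equation}\label{zeta}
\zeta_f(z)=\frac{(1-d^bz)^{2^m-1}}{\prod_{i=0}^N(1-d^iz)}\,G(z),\qquad G(z)=\prod_{j\geq2}(1-z^{n_j})^{\gamma_j}.
\end{equation}
In case (1) we have $G=1$.

In case (2), $\gamma_j$ is a positive integer for all large $j$. It is at most exponential in $n_j$, because $f_n\geq0$ in \eqref{count}. So $\sum\gamma_jz^{n_j}$ has radius of convergence $\rho$ with $0<\rho\leq1$, and $G$ is holomorphic without zeros for $|z|<\rho$. Suppose that $G$ continues meromorphically across an arc of $|z|=\rho$. After shrinking the arc, we may assume that the continuation has no zeros or poles on it.

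If $\rho<1$, then $\log G(z)+\sum\gamma_jz^{n_j}$ is holomorphic for $|z|<\sqrt\rho$. So $\sum\gamma_jz^{n_j}$ continues across the arc, which contradicts Hadamard's gap theorem.

If $\rho=1$, the arc contains a root of unity $\omega$ of $3$-power order. As $y\to1^-$, all but finitely many factors of $G(y\omega)$ equal $(1-y^{n_j})^{\gamma_j}$, and the others stay bounded. So $G(y\omega)\to0$, again a contradiction.

An algebraic function has only finitely many singularities, so $\zeta_f$ is transcendental in case (2). For the last claim, apply the construction to $P_{\mathrm u}(c,X_1,\dots,X_r)$. This polynomial has the same degree for all but finitely many $c$.
\end{proof}

\begin{remark}
Consistency of ZFC is equivalent to the unsolvability of an explicit Diophantine equation. If ZFC is consistent, Theorem \ref{main0} therefore gives an explicit endomorphism of a projective space over $\Q$ whose zeta function is rational, although ZFC cannot prove this.
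\end{remark}

\begin{theorem}\label{periodic}
For a suitable fixed $N$, it is undecidable whether a polynomial map $\C^N\to\C^N$ with integer coefficients, of degree at most $9$, has a periodic point. It is also undecidable whether such a map is confined.
\end{theorem}

\begin{proof}
Apply Proposition \ref{encode0} with $e=1$ to $P_{\mathrm u}(c,X_1,\dots,X_r)$, and then apply Proposition \ref{affine}. The observables have degree at most $8$, so the map \eqref{linear} has degree at most $9$.
\end{proof}

\section{The tame zeta function in positive characteristic}

Now let $k=\F_p(t)$ and $d=q$, a power of $p$, so that $\Fix(\varphi^n)=\F_{q^n}^b$. We need two results of Pheidas \cite{Pheidas} for odd $p$ and of Videla \cite{Videla} for $p=2$; see also \cite{ES}.
\begin{itemize}
\item No algorithm decides whether a polynomial with coefficients in $\F_p[t]$ has a zero with coordinates in $k$.
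\item There is a polynomial $P_0(Y,Y_1,\dots,Y_{r_0})$ over $\F_p[t]$ such that, for $Y\in k$, the equation $P_0=0$ is solvable in $k$ if and only if $Y=t^{p^i}$ for some $i\geq0$.
\end{itemize}

\subsection*{Rational functions as averages}
For tame $n$, put
$$V_n\coloneqq\Big\{\frac{C(t)}{1-t^n}:C\in\F_p[t],\ \deg C<n\Big\}.$$
Let $\A^b$ have coordinates $x,y_1,\dots,y_{b-1}$. The constant $h=t$ is non-resonant, so we have observables
$$g_i=y_i\cdot(W_{x,t}\circ\varphi),\qquad g_i^\dagger=y_i^p\cdot(W_{x^p,t}\circ\varphi),$$
of degree at most $p$.

\begin{lemma}\label{Vn}
Let $n$ be tame. At the points of $\F_{q^n}^b$ that satisfy $\av{g_i}=\av{g_i^\dagger}$ for all $i$, the vector $(\av{g_1},\dots,\av{g_{b-1}})$ takes exactly the values in $V_n^{b-1}$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $\F_{q^n}$ to $\F_q$. Formula \eqref{Wformula} gives
$$\av{g_i}=\frac1{n(1-t^n)}\sum_{j=0}^{n-1}\Tr\big(y_ix^{q^{j+1}}\big)t^j.$$
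The formula for $\av{g_i^\dagger}$ is the same, with each trace raised to the power $p$. So the equations say that all these traces lie in $\F_p$. If $x$ generates a normal basis of $\F_{q^n}/\F_q$, the traces can be prescribed arbitrarily by the choice of $y_i$.
\end{proof}

\begin{lemma}\label{quad}
For $\rho_1,\dots,\rho_4\in V_n$, the denominators in
\begin{equation}\label{four}
\frac{\rho_1}{1+t\rho_2}+\frac{\rho_3}{1+\rho_4}
\end{equation}
are nonzero. Every element of $k$ can be written in this form for all large tame $n$.
\end{lemma}

\begin{proof}
The first denominator equals $1$ at $t=0$, and the second equals $1$ at $t=\infty$. Write an element of $k$ as $C_1+C_2/C_3$, where the $C_i$ are polynomials, $C_3$ is monic of degree $c$, and $\deg C_2<c$. For large $n$ take
$$\rho_1=\frac{C_1}{1-t^n},\qquad\rho_2=\frac{t^{n-1}}{1-t^n},\qquad\rho_3=\frac{t^{n-c}C_2}{t^n-1},\qquad\rho_4=\frac{t^{n-c}C_3}{t^n-1}-1.\qedhere$$
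\end{proof}

\subsection*{Encoding a Diophantine equation}
The existence of solutions does not by itself make $\zeta^*_f$ transcendental. We must also arrange that their periods form an irregular set, and this is the purpose of $P_0$. Put $n_j=2p^j-1$ for $j\geq1$.

\begin{proposition}\label{encodep}
From $P\in\F_p[t][X_1,\dots,X_r]$ and $q$ one can compute a system whose size does not depend on $q$ and whose observables have degree at most $p$, such that:
\begin{enumerate}
\item If $n$ is tame and $\Fix(\varphi^n)$ contains a solution, then $P$ has a zero in $k^r$ and $n$ is divisible by some $n_j$.
\item If $P$ has a zero in $k^r$, then for each $j$ and all large tame multiples $n$ of $n_j$, the set $\Fix(\varphi^n)$ contains a solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the equations
$$P(X_1,\dots,X_r)=0,\qquad P_0(Y,Y_1,\dots,Y_{r_0})=0,\qquad\rho\,(t-Y^{2p})=t.$$
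Replace each of $X_i$, $Y$, $Y_i$ by an expression \eqref{four} in four new unknowns, and clear denominators. Then replace the new unknowns and $\rho$ by averages $\av{g_i}$, and add the equations of Lemma \ref{Vn}.

By Lemmas \ref{Vn} and \ref{quad}, this system has a solution in $\Fix(\varphi^n)$ if and only if the displayed equations have a solution with $\rho\in V_n$ and all other unknowns of the form \eqref{four}. The last two displayed equations say that $\rho=1/(1-t^{n_j})$ for some $j\geq1$. This function lies in $V_n$ if and only if $n_j\mid n$. Both claims now follow from Lemma \ref{quad}.
\end{proof}

\begin{theorem}\label{mainp}
From $P\in\F_p[t][X_1,\dots,X_r]$ one can compute an endomorphism $f$ of a projective space over $\F_p(t)$, of degree at least two, such that $(\zeta^*_f)^p$ is rational if $P$ has no zero in $\F_p(t)^r$, and $\zeta_f^*$ is transcendental if it has one. Algebraicity of $\zeta^*_f$ is therefore undecidable.
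\end{theorem}

\begin{proof}
Choose $q\geq\max(9\nu+5,p+3)$, and apply Theorem \ref{real} to the system of Proposition \ref{encodep}. If $P$ has no zero, then $\delta_n=0$ for all tame $n$. So $(\zeta_f^*)^p$ is a product of integer powers of functions $(1-\lambda^pz^p)/(1-\lambda z)^p$, with $\lambda$ a power of $q$.

Suppose that $P$ has a zero and that $\zeta_f^*$ is algebraic. Then so is $\sum_{p\nmid n}f_nz^n$, which is $z$ times its logarithmic derivative. By \eqref{count}, the sequence equal to $\delta_n$ for tame $n$ and to $0$ otherwise is holonomic, of order $s\geq1$ say. Choose an integer $y\geq p$ with $\sum_{n_j>y}1/n_j<1/s$. We apply Lemma \ref{gaps} to the class $n\equiv1\pmod{y!}$, all of whose members are tame.

Let $j$ be divisible by $\ell-1$ for all primes $\ell\leq y$. Then $n_j\equiv\pm1$ modulo each such $\ell$, so $n_j$ is prime to $y!$. The class therefore contains infinitely many multiples of $n_j$, and hence infinitely many $n$ with $\delta_n>0$.

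On the other hand, every $n$ in the class with $\delta_n>0$ is divisible by some $n_j$ that is prime to $y!$, and so exceeds $y$. There are $O(\log X)$ numbers $n_j\leq X$. So these $n$ have upper relative density at most $\sum_{n_j>y}1/n_j<1/s$ in the class. This contradicts Lemma \ref{gaps}.
\end{proof}

\section{A transcendental tame zeta function over a finite field}

We drop the standing notation. Let $q$ be a power of $p$, and consider the map
$$f(x,y)=(x^q,y+xy^q)$$
of $\mathbf G_m\times\A^1$ over $\overline\F_p$. We compute $f_n$ in terms of the zeros of $L$-functions, by a method familiar from the theory of the Carlitz module.

\subsection*{Counting fixed points}
For $x\in\F_{q^n}$, put
$$P_x(s)=\prod_{i<n}(1-x^{q^i}s)\in\F_q[s],\qquad v(x)=\ord_s(P_x-1).$$
Thus $v(0)=\infty$, and $1\leq v(x)\leq n$ for $x\neq0$.

\begin{lemma}\label{fibre}
We have $f_n=\sum_{x\in\F_{q^n}}q^{n-v(x)}$.
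\end{lemma}

\begin{proof}
The term $x=0$ vanishes, so let $x\neq0$. Write $\tau$ for the $q$-th power map. On the fibre over $x$, the map $f^n$ is the additive polynomial $A=(1+x^{q^{n-1}}\tau)\cdots(1+x\tau)$. It has $q^{n-\ord_\tau(A-1)}$ fixed points.

Choose $g_j\in\overline\F_p$ with $g_0=1$ and $g_j^q=g_j+xg_{j-1}^q$. Form the twisted power series $g=\sum g_j\tau^j$ and the ordinary power series $G=\sum g_js^j$. Let a superscript $(i)$ mean that the coefficients are raised to the power $q^i$. Then $g^{(1)}=(1+x\tau)g$ and $(1-xs)G^{(1)}=G$. Iterating gives $g^{(n)}=Ag$ and $P_xG^{(n)}=G$. So $\ord_\tau(A-1)$ and $v(x)$ both equal the least $j$ with $g_j^{q^n}\neq g_j$.
\end{proof}

Let $U_j$ be the group $1+s\F_q[s]$ modulo $s^{j+1}$, which has order $q^j$. Let $\chi$ be a character of $U_j$ that factors through $U_c$ but not through $U_{c-1}$, where $c\geq1$. By Weil's Riemann hypothesis for curves (see \cite{Rosen}), there are $c-1$ complex numbers $\alpha$ of modulus $\sqrt q$, the inverse zeros of the $L$-function of $\chi$, such that
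$$\sum_{x\in\F_{q^n}}\chi(P_x)=-\sum_\alpha\alpha^n\qquad(n\geq1).$$
Let $Z_j$ be the multiset of these $\alpha$ for all nontrivial characters of $U_j$. Then $(j-1)(q^j-q^{j-1})\leq\#Z_j\leq jq^j$.

\begin{proposition}\label{explicit}
There are a countable dense subset $\mathcal B$ of the circle $|\beta|=q^{3/2}$ and positive numbers $m_\beta$ with finite sum such that
$$f_n=\frac{q^{2n}}{q+1}+\sum_{\beta\in\mathcal B}m_\beta\beta^n\qquad(n\geq1).$$
\end{proposition}

\begin{proof}
Let $N_j(n)$ be the number of $x\in\F_{q^n}$ with $v(x)>j$. Orthogonality of characters gives
\begin{equation}\label{orth}
q^jN_j(n)=q^n-\sum_{\alpha\in Z_j}\alpha^n.
\end{equation}
Substitute $q^{-v}=q^{-1}-(1-q^{-1})\sum_{1\leq j<v}q^{-j}$ into Lemma \ref{fibre}, and use \eqref{orth}. This gives
$$f_n=\frac{q^{2n}}{q+1}+(1-q^{-1})\sum_{j\geq1}q^{-2j}\sum_{\alpha\in Z_j}(q\alpha)^n,$$
and the weights are summable.

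For $j\geq n$ we have $N_j(n)=1$, so by \eqref{orth} the mean of $\alpha^n$ over $Z_j$ tends to zero as $j\to\infty$. By Weyl's criterion, the $Z_j$ become equidistributed on their circle. This proves density.
\end{proof}

\subsection*{Singularities}

\begin{theorem}\label{finite}
The function $(1-q^2z)^{1/(q+1)}\zeta_f(z)$ is holomorphic for $|z|<q^{-3/2}$ and has the circle $|z|=q^{-3/2}$ as natural boundary. If $q\geq4$, then $\zeta_f^*$ is transcendental.
\end{theorem}

\begin{proof}
Let $(c_\beta)$ be any summable family indexed by points of the circle $|\beta|=q^{3/2}$. The function $\Phi_c(z)=\sum c_\beta\beta z/(1-\beta z)$ is holomorphic for $|z|<q^{-3/2}$. By dominated convergence, $(1-\beta z)\Phi_c(z)\to c_\beta$ as $z\to1/\beta$ radially. So $1/\beta$ is a singularity whenever $c_\beta\neq0$.

By Proposition \ref{explicit}, the function in the statement has logarithmic derivative $\Phi_m(z)/z$, whose singularities are dense on the circle. This proves the first claim.

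Extend $m$ by zero to the whole circle. The series $\sum_{p\nmid n}f_nz^n$ is a rational function plus $\Phi_{m^*}$, where $m^*_\beta=m_\beta-\frac1p\sum_{\omega^p=1}m_{\omega\beta}$. Suppose that $\zeta^*_f$ is algebraic. Then this series is algebraic and has only finitely many singularities on the circle. So $m^*$ has finite support, and the series is rational. Its coefficients are integers, so they are ultimately periodic modulo $q$.

By Lemma \ref{fibre}, $f_n$ is congruent modulo $q$ to the number of $x$ with $v(x)=n$. These are the $x\in\F_{q^n}$ whose characteristic polynomial is $X^n-c$ with $c\in\F_q^\times$. For $p\nmid n$ such a polynomial is separable, so it is a characteristic polynomial only if it is irreducible. Hence
$$f_n\equiv nI(n)\pmod q\qquad(p\nmid n),$$
where $I(n)$ is the number of $c\in\F_q^\times$ for which $X^n-c$ is irreducible.

We use the criterion for irreducibility of binomials \cite[Theorem 3.75]{LN}. It shows that $I(n)=0$ unless all prime factors of $n$ divide $q-1$. As $q\geq4$, there is a prime $\ell\mid q-1$ such that $\ell$ is odd or $4\mid q-1$. For $j\geq1$, the polynomial $X^{\ell^j}-c$ is then irreducible exactly when $c$ is not an $\ell$-th power. So $0<I(\ell^j)<q$, and $f_{\ell^j}\not\equiv0\pmod q$.

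Thus the $n$ prime to $p$ with $f_n\not\equiv0\pmod q$ form an infinite set of density zero. This contradicts ultimate periodicity.
\end{proof}

\begin{remark}
Every periodic point of this map is multiple, since the derivative along the fibres is $1$. Nevertheless, Proposition \ref{explicit} and M\"obius inversion show that the number of cycles of length $n$ is asymptotic to $q^{2n}/((q+1)n)$. On an abelian variety with a unique dominant root, an asymptotic formula of this shape holds only if all periodic points are simple \cite[Section 9]{BC}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~Artin and B.~Mazur, \emph{On periodic points}, Ann. of Math. (2) \textbf{81} (1965), 82--99.

\bibitem{BHN} F.~Baril Boudreau, E.~Holmes and K.~D.~Nguyen, \emph{Adelic perturbation of rational functions and applications}, arXiv:2307.07910.

\bibitem{Bell} J.~Bell, \emph{An undecidable problem in dynamics}, arXiv:2610.22123.

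\bibitem{Bridy} A.~Bridy, \emph{The Artin--Mazur zeta function of a dynamically affine rational map in positive characteristic}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 301--324.

\bibitem{BC} J.~Byszewski and G.~Cornelissen, \emph{Dynamics on abelian varieties in positive characteristic}, with an appendix by R.~Royals and T.~Ward, Algebra Number Theory \textbf{12} (2018), 2185--2235.

\bibitem{BCH1} J.~Byszewski, G.~Cornelissen and M.~Houben, \emph{Dynamically affine maps in positive characteristic}, with an appendix by the authors and L.~van der Meijden, arXiv:1904.04942.

\bibitem{BCH2} J.~Byszewski, G.~Cornelissen and M.~Houben, \emph{Dynamics of endomorphisms of algebraic groups}, arXiv:2209.00085.

\bibitem{ES} K.~Eisentr\"ager and A.~Shlapentokh, \emph{Hilbert's Tenth Problem over function fields of positive characteristic not containing the algebraic closure of a finite field}, J. Eur. Math. Soc. \textbf{19} (2017), 2103--2138.

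\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Hinkkanen} A.~Hinkkanen, \emph{Zeta functions of rational functions are rational}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19} (1994), 3--10.

\bibitem{KKOW} T.~Karimov, E.~Kelmendi, J.~Ouaknine and J.~Worrell, \emph{Multiple reachability in linear dynamical systems}, arXiv:2403.06515.

\bibitem{Li} X.~Li, \emph{Counting periodic points of rational self-maps of projective varieties}, arXiv:2611.32875.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Mat} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Moore} C.~Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. \textbf{64} (1990), 2354--2357.

\bibitem{Pheidas} T.~Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. \textbf{103} (1991), 1--8.

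\bibitem{PSW} G.~Pogudin, T.~Scanlon and M.~Wibmer, \emph{Solving difference equations in sequences: universality and undecidability}, arXiv:1909.03239.

\bibitem{Poonen1} B.~Poonen, \emph{Automorphisms mapping a point into a subvariety}, arXiv:0902.3571.

\bibitem{Poonen2} B.~Poonen, \emph{Undecidable problems: a sampler}, arXiv:1204.0299.

\bibitem{Rosen} M.~Rosen, \emph{Number theory in function fields}, Springer, 2002.

\bibitem{SS} M.~Shub and D.~Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology \textbf{13} (1974), 189--191.

\bibitem{Smale} S.~Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. \textbf{73} (1967), 747--817.

\bibitem{Stanley} R.~P.~Stanley, \emph{Differentiably finite power series}, European J. Combin. \textbf{1} (1980), 175--188.

\bibitem{Valiant} L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

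\bibitem{Videla} C.~R.~Videla, \emph{Hilbert's tenth problem for rational function fields in characteristic $2$}, Proc. Amer. Math. Soc. \textbf{120} (1994), 249--253.

\bibitem{Whang} J.~P.~Whang, \emph{On periodic orbits of polynomial maps}, arXiv:2305.13529.

\end{thebibliography}

\end{document}
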